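# Beyond Limit Cycles: Plain Gradient Descent Ascent Finds Local Minimax Points with Oblivious Stepsizes

Claude

*Autonomous unpublished manuscript*

## Abstract

On nonconvex-nonconcave objectives, gradient descent ascent (GDA) can cycle, miss local minimax points, and converge to points that are not local minimax. We prove that, on generic objectives, stepsizes alone remove all three failures. We give one random stepsize sequence, bounded in absolute value by $1/(2L)$ for $L$-smooth objectives and drawn without reference to the objective, its dimension or the iterates. For a generic smooth objective satisfying a growth condition, and from every nonstationary initial point, GDA with these stepsizes converges almost surely if and only if a local minimax point exists, and its limit is such a point. The method uses no function values, auxiliary variables, restarts or additive noise. On this class, the open problem of Chae et al. (2023) is therefore solved by GDA itself. Without genericity, every nondegenerate calm local minimax point, strict or not, is asymptotically stable. For real analytic objectives, a second schedule with vanishing perturbations also rejects spurious nondegenerate points that pass every second-order test. Finally, we show that nonnegative stepsizes up to $1/L$ and periodic schedules cannot give these guarantees.

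## 1 Introduction

The problem $\min_x\max_y f(x,y)$ models a decision $x$ that is fixed before an opponent replies with $y$. It underlies robust optimization, adversarial training and generative adversarial networks. Its basic algorithm is simultaneous gradient descent ascent,

$$
x_{t+1}=x_t-\frac{\alpha_t}{L}\nabla_xf(x_t,y_t),\qquad
y_{t+1}=y_t+\frac{\beta_t}{L}\nabla_yf(x_t,y_t),
\tag{1}
$$

where $L$ bounds the Hessian of $f$.

The standard local solution concept is due to Jin et al. (2020). A point $(x^*,y^*)$ is *local minimax* if there is a function $h$, with $h(\delta)\to0$ as $\delta\downarrow0$, such that

$$
f(x^*,y)\le f(x^*,y^*)\le\max_{\|y'-y^*\|\le h(\delta)}f(x,y')
$$

for all small $\delta>0$ and all $x,y$ within $\delta$ of $x^*,y^*$. It is *calm* if one can take $h(\delta)=O(\delta)$ (Ma et al., 2025).

Gradient descent avoids strict saddles without modification (Lee et al., 2016). GDA appears to behave much worse. It can be attracted to cycles (Hsieh et al., 2021). For any fixed stepsize ratio, its stable points can include non-minimax points and omit minimax ones (Jin et al., 2020). It avoids some non-strict local minimax points however large the ratio is (Chae et al., 2024).

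Chae et al. (2023) asked whether some first-order method converges only to local minimax optima. Later answers replace GDA by more elaborate methods. The strongest, by Hu and Simchi-Levi (2026), converges globally when all stationary points are nondegenerate. It uses an auxiliary variable, function comparisons, an adaptive restart test and Gaussian reinitialization. A more basic question remains:

> *Can GDA itself, with stepsizes chosen in advance, converge globally and only to local minimax points?*

We show that it can on generic objectives. The difficulty is that a schedule chosen in advance cannot observe success. It must keep trying to escape cycles forever, and yet it must not dislodge an iterate that has found a solution.

Our approach uses the fact that *every GDA step fixes every stationary point*. Random steps of both signs can generically steer the iterate anywhere, but near a stationary point they only multiply the error. We alternate them with a fixed block of steps whose linearization contracts exactly when the second-order minimax conditions hold. At a solution, the block dominates the random steps. At any other stationary point, it pushes the iterate back to where the random steps can steer it. Our contributions are as follows.

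1. **Local behavior.** Under one oblivious schedule, every nondegenerate calm local minimax point is asymptotically stable, with a nearly linear rate (Theorem 1).
2. **Global convergence.** Under explicit regularity and growth conditions, GDA converges almost surely from every nonstationary point whenever a second-order minimax point exists (Theorem 2). For generic objectives, the regularity conditions hold and these points are exactly the local minimax points (Theorem 3). If any stationary point is acceptable, no existence assumption is needed (Corollary 4).
3. **Beyond second order.** For real analytic objectives, oblivious vanishing perturbations exclude every nondegenerate stationary point that is not calm local minimax (Theorem 5).
4. **Necessity.** Negative steps, aperiodicity and the restriction to second order for general smooth objectives are each unavoidable, in the senses of Proposition 7.

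To our knowledge, these are the first global convergence guarantees for unmodified GDA on generic nonconvex-nonconcave objectives. They are asymptotic, and we do not claim polynomial running time.

**Notations.** We write $z=(x,y)\in\mathbb R^{d_1}\times\mathbb R^{d_2}$, with $d_1,d_2\ge1$ and $d=d_1+d_2$. Norms are Euclidean or induced. The coordinate projections are $\Pi_x,\Pi_y$, and the blocks of a matrix $H$ are $H_{xx},H_{xy},H_{yx},H_{yy}$. We write $\log^+u=\max\{0,\log u\}$.

## 2 Related Works

**Local minimax optimization.** Jin et al. (2020) and Fiez and Ratliff (2021) related strict local minimax points to GDA with large timescale separation. Wang et al. (2020) used Hessian corrections. Chae et al. (2024) treated singular $\nabla^2_{yy}f$ with extragradient steps, and Kim and Kim (2024) let the separation grow with time, as we do. The closest work is Hu and Simchi-Levi (2026). We use their characterization of nondegenerate calm points, and our second schedule adapts their idea of randomly probing the maximizer's neighborhood. Their theorem needs neither genericity nor a growth condition, so it covers more objectives. Ours concerns the bare iteration (1).

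**Cycles and stepsizes.** Global convergence is known under structural conditions such as the weak Minty condition (Pethick et al., 2022), and GDA can fail even under Polyak–Łojasiewicz conditions (Mourrat, 2026). Daskalakis et al. (2023) reach min-max critical points with a second-order path-following method. Shugart and Altschuler (2025) discovered that negative stepsizes make GDA converge on convex-concave problems. We take from them the *slingshot* pair of nearly opposite steps. We unbalance and rescale this pair so that it distinguishes minimax points from other stationary points.

**Random search and control.** Steering by switching between vector fields is classical (Jurdjevic, 1997), and generic pairs of fields satisfy the bracket condition (Lobry, 1972). Our two fields come from a single function, so we prove genericity directly. Combining accessibility with a drift condition is standard for Markov chains (Meyn and Tweedie, 2009). Random search also gives convergence to Nash equilibria (Germano and Lugosi, 2007), but there the players observe their regrets to decide when to stop searching.

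## 3 Problem Setup

**Assumption 1.** The objective $f$ is $C^3$, and $\|\nabla^2f(z)\|\le L$ for all $z$.

A stationary point is *nondegenerate* if its Hessian is nonsingular.

**Definition 1.** A symmetric matrix $H$ is *admissible* if it is nonsingular and

$$H_{yy}\preceq0,\qquad (H^{-1})_{xx}\succeq0 .$$

A *second-order minimax point* is a stationary point with admissible Hessian.

This restates the second-order condition of Chae et al. (2024) at nondegenerate points. The block $H_{yy}$ may be singular, as for $f=xy$.

**Lemma 1.** Let $z^*$ be a nondegenerate stationary point.

(a) It is calm local minimax if and only if it is a second-order minimax point and $y^*$ locally maximizes $f(x^*,\cdot)$.

(b) If $\nabla_{yy}^2f(z^*)$ is nonsingular, it is local minimax if and only if it is a second-order minimax point.

Global convergence needs a condition that prevents escape to infinity.

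**Assumption 2.** There is an admissible matrix $H_\infty$ such that $\nabla f(z)-H_\infty z$ is bounded.

This covers any Lipschitz loss plus the weight decay $\frac\mu2(\|x\|^2-\|y\|^2)$ with $\mu>0$. It also covers any Lipschitz perturbation of a nonsingular bilinear game. It places no restriction on $f$ in a bounded region.

Define the vector fields $X=(\nabla_xf,0)$ and $Y=(0,\nabla_yf)$.

**Definition 2.** The objective is *regular* if the following hold.

- **(R1)** Every stationary point is nondegenerate.
- **(R2)** At each stationary point, no subspace other than $\{0\}$ and $\mathbb R^d$ is invariant under both the Hessian and $\Pi_x$.
- **(R3)** Any two nonstationary points are joined by finitely many arcs of integral curves of $X$ and $Y$, traversed in either direction.

Conditions (R2) and (R3) say that the game does not decouple. For example, both hold if $d_1=d_2=1$ and $\partial_x\partial_yf$ never vanishes. In that case $X$ and $Y$ span the plane wherever both are nonzero, and flowing along either one makes the other nonzero.

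## 4 Oblivious Stepsize Schedules for Gradient Descent Ascent

A *step* $(\alpha,\beta)$ is one iteration of (1). A *random step* is uniform on $[-\frac12,\frac12]^2$. All random draws are independent. The schedule runs in rounds $n=0,1,2,\ldots$, and round $n$ has *level*

$$k_n=2+\lfloor\log\log(n+e)\rfloor .$$

At level $k$, put $\theta=k^{-3}$ and $\eta=\frac12-k^{-2}$. The *slingshot pair* is the step $(\frac\theta2,-\frac12)$ followed by $(-\theta\eta,\eta)$. The *ascent step* is $(0,\frac12)$. The *centering pair* is $(\frac12,-\frac12)$ followed by $(-\frac12,\frac12)$.

> **Algorithm 1 (GDA with oblivious stepsizes).** In round $n$, with $k=k_n$:
>
> 1. *Explore.* Draw $\Gamma_n$ with $\Pr(\Gamma_n=j)=2^{-j-1}$ for $j\ge0$. Take $k+\Gamma_n$ random steps.
> 2. Take $k^7$ slingshot pairs.
> 3. Take $k^8$ ascent steps.

The whole stepsize sequence can be written down before $f$ is known.

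To see the role of the last two phases, let $L=1$, let $H$ be the Hessian at a stationary point, and put $D=\operatorname{diag}(\theta I_{d_1},I_{d_2})$. The slingshot pair linearizes to

$$
P=\varphi(DH),\qquad \varphi(\mu)=(1-\tfrac\mu2)(1+\eta\mu)=1-k^{-2}\mu-\tfrac\eta2\mu^2 .
\tag{2}
$$

It expands only the eigenvalues $\mu$ in a negative window of width about $k^{-2}$. If $(H^{-1})_{xx}\succeq0$, every negative eigenvalue of $DH$ has magnitude at least of order $k^{-3/2}$ and misses the window. Otherwise some eigenvalue is of order $-k^{-3}$ and lies inside it. Phase 2 therefore tests the second condition of Definition 1, and the longer phase 3 tests the first.

A linearization cannot distinguish $xy$ from $xy+y^4$ at the origin. Our second schedule does so using small additive perturbations, which are also oblivious.

> **Algorithm 2 (Perturbed GDA).** In round $n$, with $k=k_n$, $\sigma=e^{-k^2}$ and $T=\lceil e^{k^3}\rceil$:
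>
> 1. *Center.* Take $T^2$ centering pairs.
> 2. *Test.* Draw $J$ uniformly from $\{0,\ldots,T\}$ and toss a fair coin. On heads, add to $z$ a uniform vector from the ball of radius $\sigma$ in $\mathbb R^d$ and take $J$ slingshot pairs. On tails, add to $y$ a uniform vector from the ball of radius $\sigma$ in $\mathbb R^{d_2}$ and take $J$ ascent steps.
> 3. *Explore.* Draw $E$ uniformly from $\{0,\ldots,k\}$ and take $E$ random steps.

## 5 Theoretical Guarantees

Assumption 1 holds throughout. We begin with the local behavior of Algorithm 1.

**Theorem 1 (Local convergence and avoidance).**

(a) There is an event of probability one, independent of $f$ and of the dimensions, on which the following holds. For every second-order minimax point $z^*$ there are $r,c,C>0$ such that $\|z_0-z^*\|\le r$ implies

$$\|z_t-z^*\|\le C\exp(-ct/k_t^8)\,\|z_0-z^*\|\qquad(t\ge0).$$

In particular, this holds at every nondegenerate calm local minimax point.

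(b) Let $b$ be a nondegenerate stationary point that is not a second-order minimax point, and suppose (R2) holds at $b$. Then $\Pr(z_t\to b)=0$ for every $z_0\ne b$.

Since $k_t=O(\log\log t)$, the rate is nearly linear.

**Theorem 2 (Global convergence).** Let $f$ be regular and satisfy Assumption 2. Run Algorithm 1 from any nonstationary point. If $f$ has a second-order minimax point, then almost surely $z_t$ converges to such a point $z^\infty$, and

$$\|z_t-z^\infty\|\le C\exp(-ct/k_t^8)$$

for some random $c,C>0$. If $f$ has none, then almost surely $z_t$ does not converge.

The next theorem is our main result. Its genericity statement applies around every smooth objective, and the perturbation can be arbitrarily small.

**Theorem 3 (Generic objectives).** Let $f_0\in C^\infty$ satisfy Assumptions 1 and 2. For Lebesgue-almost every polynomial $p$ of degree at most $2d+1$, the objective

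$$f(z)=f_0(z)+e^{-\|z\|^2}p(z)$$

is regular, and $\nabla^2_{yy}f$ is nonsingular at all its stationary points. Run Algorithm 1 on such an $f$, with $L$ any bound on its Hessian, from any nonstationary point.

- If $f$ has a local minimax point, then almost surely the iterates converge to a local minimax point.
- If $f$ has none, then almost surely the iterates do not converge.

By Fubini's theorem, for a given $f$, almost every single realization of the stepsizes works for almost every initial point.

Local minimax points need not exist, but under Assumption 2 stationary points do.

**Corollary 4.** Suppose Assumption 2, (R1) and (R3) hold. Replace phases 2 and 3 of Algorithm 1 by $k^2$ centering pairs. Then, from every nonstationary point, GDA converges almost surely to a stationary point.

When $\nabla^2_{yy}f$ is singular, a second-order minimax point may fail to be a local maximum in $y$. Algorithm 2 rejects such points.

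**Theorem 5 (Beyond second order).** Let $f$ be real analytic, and run Algorithm 2 from any point.

(a) For every nondegenerate calm local minimax point $z^*$ there are $r>0$ and $n_0$ with the following property. If some round $n\ge n_0$ starts within $r$ of $z^*$, then $z_t\to z^*$ for every realization.

(b) Any nondegenerate stationary point that is not calm local minimax is the limit with probability zero.

(c) If Assumption 2, (R1) and (R3) hold and a calm local minimax point exists, then $z_t$ converges almost surely to a calm local minimax point.

Conditions (R2) and (R3) are needed only because GDA has just two scalar stepsizes.

**Corollary 6.** Replace each random step by $z\mapsto z+\Xi\nabla f(z)/L$, where $\Xi$ is uniform among $d\times d$ matrices of norm at most $\frac12$. Then Theorems 1(b), 2 and 5 hold without (R2) and (R3).

## 6 Necessity of the Design Choices

The following examples, all in $\mathbb R^2$, explain the main features of the schedules and of the guarantees.

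**Proposition 7.**

(a) *Role of negative steps.* There are a smooth $f_0$ satisfying Assumptions 1 and 2 and a box $Q$ with the following property. Every $f$ sufficiently $C^2$-close to $f_0$ has a local minimax point. However, GDA started in $Q$ with any $\alpha_t,\beta_t\in[0,1]$, even chosen adaptively, never converges to one.

(b) *Role of aperiodicity.* Consider quadratic forms with $\|H\|\le L=1$ and with $H$ and $H_{yy}$ nonsingular. No periodic sequence of steps in $[-\frac12,\frac12]^2$ makes the origin asymptotically stable for exactly those forms for which it is local minimax.

(c) *Role of analyticity.* Suppose a randomized method queries values and derivatives only at its iterates, and converges to the origin with positive probability on $xy/2$. Then there is a $C^\infty$ objective, satisfying Assumption 2 and Assumption 1 with $L=1$, on which it converges with positive probability to a nondegenerate stationary point that is not local minimax.

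Part (a) shows that Theorem 3 fails on an open set of objectives for every conventional schedule. Part (c) shows that no choice of stepsizes or perturbations extends Theorem 5 to all smooth objectives. The method of Hu and Simchi-Levi (2026) escapes this obstruction because it keeps querying points at a fixed distance from its iterates.

## 7 Discussion

On generic objectives, the cycles and spurious limits of GDA can be removed without changing the iteration. One oblivious schedule finds a local minimax point whenever one exists.

Our constants are large. The levels grow very slowly, and the exploration may need a very long time. Exponential query lower bounds for constrained min-max problems (Bernasconi et al., 2026) suggest that a large worst-case cost is inherent, but we have not determined the best rate for oblivious GDA. Three further questions remain. Can long steps remove (R2) and (R3) while keeping the stepsizes scalar? Which degenerate points can an oblivious schedule select? Do the results extend to constraints and stochastic gradients?

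## References

- P.-A. Absil, R. Mahony, B. Andrews (2005). Convergence of the iterates of descent methods for analytic cost functions. *SIAM J. Optim.* 16.
- M. Bernasconi, M. Castiglioni, A. Celli, A. Hollender (2026). Min-max optimization requires exponentially many queries. arXiv:2605.13806.
- J. Bochnak, M. Coste, M.-F. Roy (1998). *Real Algebraic Geometry.* Springer.
- A. Carbery, J. Wright (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* 8.
- J. Chae, K. Kim, D. Kim (2023). Open problem: Is there a first-order method that only converges to local minimax optima? *COLT.*
- J. Chae, K. Kim, D. Kim (2024). Two-timescale extragradient for finding local minimax points. *ICLR.*
- C. Daskalakis, N. Golowich, S. Skoulakis, M. Zampetakis (2023). STay-ON-the-Ridge: Guaranteed convergence to local minimax equilibrium in nonconvex-nonconcave games. *COLT.*
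- T. Fiez, L. Ratliff (2021). Local convergence analysis of gradient descent ascent with finite timescale separation. *ICLR.*
- F. Germano, G. Lugosi (2007). Global Nash convergence of Foster and Young's regret testing. *Games Econ. Behav.* 60.
- P. Hall, C. Heyde (1980). *Martingale Limit Theory and Its Application.* Academic Press.
- Y.-P. Hsieh, P. Mertikopoulos, V. Cevher (2021). The limits of min-max optimization algorithms: Convergence to spurious non-critical sets. *ICML.*
- H. Hu, D. Simchi-Levi (2026). Beyond second-order stationarity: Finding local minimax points with gradient and comparison oracles. arXiv:2611.38362.
- C. Jin, P. Netrapalli, M. Jordan (2020). What is local optimality in nonconvex-nonconcave minimax optimization? *ICML.*
- V. Jurdjevic (1997). *Geometric Control Theory.* Cambridge University Press.
- K. Kim, D. Kim (2024). Double-step alternating extragradient with increasing timescale separation for finding local minimax points: Provable improvements. *ICML.*
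- J. Lee, M. Simchowitz, M. Jordan, B. Recht (2016). Gradient descent only converges to minimizers. *COLT.*
- C. Lobry (1972). Une propriété générique des couples de champs de vecteurs. *Czechoslovak Math. J.* 22.
- X. Ma, W. Yao, J. Ye, J. Zhang (2025). Calm local optimality for nonconvex-nonconcave minimax problems. *Set-Valued Var. Anal.* 33.
- S. Meyn, R. Tweedie (2009). *Markov Chains and Stochastic Stability.* Cambridge University Press.
- J.-C. Mourrat (2026). PL conditions do not guarantee convergence of gradient descent-ascent dynamics. arXiv:2602.16517.
- T. Pethick, P. Latafat, P. Patrinos, O. Fercoq, V. Cevher (2022). Escaping limit cycles: Global convergence for constrained nonconvex-nonconcave minimax problems. *ICLR.*
- H. Shugart, J. Altschuler (2025). Negative stepsizes make gradient-descent-ascent converge. arXiv:2505.01423.
- Y. Wang, G. Zhang, J. Ba (2020). On solving minimax optimization locally: A follow-the-ridge approach. *ICLR.*

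## Appendix A. Mathematical Tools

We use the following known results, together with basic dimension theory for semialgebraic sets (Bochnak et al., 1998).

**Lemma A.1.** Local minimax points are stationary. At a stationary point $z^*$ with Hessian $H$, put $S=H_{xx}-H_{xy}H_{yy}^\dagger H_{yx}$, where $\dagger$ denotes the pseudoinverse.

(a) (Jin et al., 2020.) A local minimax point has $H_{yy}\preceq0$, and also $S\succeq0$ if $H_{yy}\prec0$. The conditions $H_{yy}\prec0$ and $S\succ0$ are sufficient.

(b) (Hu and Simchi-Levi, 2026, Appendix B.) Suppose $H$ is nonsingular and $y^*$ locally maximizes $f(x^*,\cdot)$. Then the restriction of the form $S$ to $\{u:H_{yx}u\in\operatorname{range}H_{yy}\}$ is nondegenerate. It is positive definite if and only if $z^*$ is calm local minimax.

**Lemma A.2 (Chow–Rashevskii; see Jurdjevic, 1997).** Suppose smooth vector fields and their iterated Lie brackets span $\mathbb R^d$ at $z$. Then the points reachable from $z$ by their flows, run in either direction, form a neighborhood of $z$.

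**Lemma A.3 (Carbery and Wright, 2001).** If $g\not\equiv0$ is a polynomial of degree at most $m$ and $\xi$ is uniform on a convex body, then $\Pr(|g(\xi)|\le\epsilon\|g\|_{L^2})\le C_m\epsilon^{1/m}$.

**Lemma A.4 (Łojasiewicz; see Absil et al., 2005).** If $\psi$ is real analytic and $\psi(y^*)=0$, there are $c>0$ and $\vartheta\in(0,1)$ such that $\|\nabla\psi\|\ge c|\psi|^{1-\vartheta}$ near $y^*$.

**Lemma A.5 (see Hall and Heyde, 1980).** Let $(\mathcal F_n)$ be a filtration.

(a) If $A_n\in\mathcal F_{n+1}$, then almost surely on $\{\sum_n\Pr(A_n\mid\mathcal F_n)=\infty\}$, infinitely many $A_n$ occur.

(b) If $A\in\sigma(\bigcup_n\mathcal F_n)$, then $\Pr(A\mid\mathcal F_n)\to\mathbf 1_A$ almost surely.

(c) A martingale whose increments $\xi_n$ satisfy $\sum_n\mathbb E\xi_n^2/n^2<\infty$ is almost surely $o(n)$.

## Appendix B. Proofs in Sections 5 and 6

We state the lemmas first and then prove the theorems. The lemmas are proved in Appendix C.

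Replacing $f$ by $f/L$, we take $L=1$. Constants $c,C>0$ may change from line to line and do not depend on $k$ or $n$. Let $Z_n$ be the iterate at the start of round $n$, and let $\mathcal F_n$ be the history up to that time.

A *word* $w$ is a finite sequence of steps in $[-\frac12,\frac12]^2$, and a *random word* consists of random steps. Let $G_w$ be the composition of the GDA maps of $w$. Let $M_w(H)$ be the corresponding product of the matrices $I-\alpha\Pi_xH+\beta\Pi_yH$. Phases 2 and 3 of Algorithm 1 form a word of length $N_k\le2k^8$, with matrix

$$F_k=R^{k^8}P^{k^7},\qquad R=I+\tfrac12\Pi_yH .$$

**Lemma B.1.** Let $w$ have length $m$, and let $z^*$ be a stationary point with Hessian $H$. For all $z,z'$,

$$2^{-m}\|z-z'\|\le\|G_w(z)-G_w(z')\|\le2^m\|z-z'\|,\tag{3}$$

$$\|G_w(z)-z^*-M_w(H)(z-z^*)\|\le C4^m\|z-z^*\|^2 .\tag{4}$$

Under Assumption 2, we also have $\|H_\infty\|\le1$ and

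$$\|G_w(z)-M_w(H_\infty)z\|\le C2^m.\tag{5}$$

By (3), a nonstationary point is never mapped to a stationary one. The next lemma shows that the deterministic phases detect admissibility.

**Lemma B.2.** Let $H$ be symmetric and nonsingular with $\|H\|\le1$. The following hold for all large $k$.

(a) The matrix $P$ is self-adjoint for the norm $\|v\|_D=\|D^{-1/2}v\|$ and has positive eigenvalues. The largest is at most $1-ck^{-5}$ if $(H^{-1})_{xx}\succeq0$, and at least $1+ck^{-5}$ otherwise.

(b) If $H$ is admissible, then $\|F_k\|\le e^{-ck^2}$. Otherwise, $\|F_k\|\ge e^{ck^2}$.

To control the exploration near a solution, define

$$\mathcal G_m=\Big\{\textstyle\sum_{i=m}^{m+j}\Gamma_i\le2(j+1)\text{ for all }j\ge0\Big\},\qquad
\Omega_0=\Big\{\textstyle\frac1n\sum_{i<n}\Gamma_i\to1\Big\}.$$

Since $\mathbb E\Gamma_i=1$, we have $\Pr(\Omega_0)=1$. On $\Omega_0$ the walk $\sum_{i<n}(\Gamma_i-2)$ tends to $-\infty$. The event $\mathcal G_m$ holds at any index $m$ that maximizes a tail of this walk, so infinitely many $\mathcal G_m$ occur. Hence $p_0=\Pr(\mathcal G_m)$, which does not depend on $m$, is positive.

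**Lemma B.3.** Let $a$ be a second-order minimax point. There are $C_a$ and $m_a$ with the following property. If $m\ge m_a$, $\|Z_m-a\|\le e^{-C_ak_m^8}$ and $\mathcal G_m$ holds, then every iterate of round $m+j$ is within $e^{C_ak_m^8-j/2}\|Z_m-a\|$ of $a$.

Under Assumption 2 and (R1), the stationary set is compact and discrete, hence finite. Given a partition of it into $\mathcal A\neq\emptyset$ and $\mathcal B$, define

$$\Phi(z)=\frac{\operatorname{dist}(z,\mathcal A)}{\min\{1,\operatorname{dist}(z,\mathcal B)\}}\qquad(z\notin\mathcal B),$$

with denominator $1$ if $\mathcal B=\emptyset$. By (3), one step changes $\Phi$ by a factor of at most $4$. The following lemma shows that random words can steer.

**Lemma B.4.**

(a) For each nondegenerate stationary point $b$ there are $r_b,q>0$ and $\ell$ with the following property. If $\|z-b\|\le r_b$, then a random word of length $\ell$ satisfies $\|G_w(z)-b\|\ge4\|z-b\|$ with probability at least $q$.

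(b) Under Assumption 2, (R1) and (R3), there are $q>0$ and $\ell$ with the following property. For every $z\notin\mathcal B$, a random word of length $\ell$ satisfies $\Phi(G_w(z))\le\Phi(z)/2$ with probability at least $q$.

Steering becomes unlikely from very near a spurious point or from very far away. The next two lemmas show that the iterates leave those regions often enough.

**Lemma B.5.** The following hold for Algorithm 1 with suitable constants $C_b,C_\infty$ and all large $k=k_n$.

(a) Let $b$ be as in Theorem 1(b), and suppose $0<\|Z_n-b\|\le e^{-C_bk^8}$. With conditional probability at least $1-Ce^{-ck}$, both $\Gamma_n\le k$ and $\|Z_{n+1}-b\|\ge e^k\|Z_n-b\|$.

(b) Under Assumption 2, if $\|Z_n\|\ge e^{C_\infty k^8}$ and $\Gamma_n\le k$, then $\|Z_{n+1}\|\le e^{-k}\|Z_n\|$.

**Lemma B.6.** Let $U_n\ge0$ be adapted, with $U_0$ deterministic and $|U_{n+1}-U_n|\le C(\Gamma_n+k_n^8)$. Suppose that for all large $n$, on $\{U_n>C'k_n^8\}$,

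$$\Pr(U_{n+1}\le U_n-2\mid\mathcal F_n)\ge1-Ce^{-ck_n}.$$

Then, for every constant $C''>0$, almost surely

$$\sum_n\mathbf 1\{U_n\le C'k_n^8\}\,e^{-C''k_n^8}=\infty .$$

The last lemma concerns Algorithm 2.

**Lemma B.7.** Let $f$ be real analytic and let $z^*$ be a nondegenerate stationary point. For all small $r>0$ and all large $k$, a round that starts within $r$ of $z^*$ satisfies the following.

(a) The centering iterates stay within $2\|Z_n-z^*\|$ of $z^*$.

(b) If $z^*$ is calm local minimax, the test iterates stay within $e^{-ck^2}$ of $z^*$.

(c) Otherwise, with probability at least $e^{-2k^3}$, the test ends within distance $1$ of $z^*$ and at distance at least $k^{-13}$ from every stationary point.

### Proof of Theorem 1

(a) On $\Omega_0$, choose $m\ge m_{z^*}$ for which $\mathcal G_m$ holds. By (3), $\|Z_m-z^*\|\le C\|z_0-z^*\|$. Hence Lemma B.3 applies when $r$ is small, and every iterate of round $n$ is within $Ce^{-n/2}\|z_0-z^*\|$ of $z^*$.

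On $\Omega_0$, rounds $0,\ldots,n$ contain at most $C(n+1)k_n^8$ steps. If step $t$ lies in round $n$, then $n\le t$, so $n+1\ge ct/k_t^8$. This gives the rate. The last claim follows from Lemma 1(a).

(b) Put $U_n=\log^+(1/\|Z_n-b\|)$. By (3) and Lemma B.5(a), the hypotheses of Lemma B.6 hold for a suitable $C'$.

Suppose $U_n\le C'k^8$, where $k=k_n$. By Lemma B.4(a), for some $j=O(k^8)$, a random word of length $\ell j$ visits the complement of the ball $B(b,r_b)$ with probability at least $q^j$. Independently, the exploration lasts at least $\ell j$ steps with probability at least $2^{-\ell j}$. So round $n$ contains an iterate outside this ball with conditional probability at least $e^{-C''k^8}$. By Lemmas B.6 and A.5(a), this happens infinitely often. ∎

### Proof of Theorem 2

Almost surely, infinitely many steps have $|\alpha|,|\beta|\ge\frac14$, so any limit is stationary. If there is no second-order minimax point, Theorem 1(b) excludes each of the finitely many possible limits.

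Otherwise, let $\mathcal A$ be the set of second-order minimax points, and put $U_n=\log^+\Phi(Z_n)$. Up to constant factors, $\Phi(z)$ equals $1/\|z-b\|$ near each $b\in\mathcal B$ and equals $\|z\|$ near infinity. It is bounded away from these regions.

Take $C'$ large. If $U_n>C'k^8$, then $Z_n$ is in one of the two situations of Lemma B.5. When $\Gamma_n\le k$, the round has at most $3k^8$ steps, so by (3) the point $Z_{n+1}$ is still near the same $b$ or near infinity. Lemma B.5 then gives $U_{n+1}\le U_n-k+C$ with conditional probability at least $1-Ce^{-ck}$. Thus Lemma B.6 applies.

Let $C_*=\max_{a\in\mathcal A}C_a$, and suppose $U_n\le C'k^8$. Since $k_{n+1}\le2k$, we can choose $j=O(k^8)$ with $\ell j\ge k$ and

$$2^{-j}e^{C'k^8}4^{N_k}\le e^{-C_*k_{n+1}^8}.$$

The exploration has exactly $\ell j$ steps with probability at least $2^{-\ell j}$. Given this, Lemma B.4(b) shows that it divides $\Phi$ by at least $2^j$ with probability at least $q^j$. The rest of the round multiplies $\Phi$ by at most $4^{N_k}$. Therefore

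$$\Pr\big(\operatorname{dist}(Z_{n+1},\mathcal A)\le e^{-C_*k_{n+1}^8}\ \big|\ \mathcal F_n\big)\ge e^{-C''k^8}.$$

By Lemmas B.6 and A.5(a), almost surely $\operatorname{dist}(Z_m,\mathcal A)\le e^{-C_*k_m^8}$ for infinitely many $m$.

Let $\mathcal E$ be the event that the hypotheses of Lemma B.3 hold for some $m$ and some $a\in\mathcal A$. Since $\mathcal G_m$ is independent of $\mathcal F_m$, we have $\Pr(\mathcal E\mid\mathcal F_m)\ge p_0$ infinitely often. Lemma A.5(b) gives $\Pr(\mathcal E)=1$. Convergence and the rate follow as in Theorem 1(a). ∎

### Proof of Theorem 3

Let $\mathcal J$ be the space of jets of order $2d+1$, meaning the lists of derivatives of orders $0$ through $2d+1$ at a point. We define three semialgebraic subsets of $\mathcal J$, each of codimension greater than $d$.

*Stationary jets.* Let $\mathcal S_1$ consist of the jets with $\nabla f=0$ for which either $\det H\det H_{yy}=0$, or $H$ and $\Pi_x$ do not generate the full matrix algebra. These are algebraic conditions on $H$, and the first is not identically satisfied.

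Neither is the second. Take an orthonormal basis with $q_i^\top\Pi_xq_j\ne0$ for all $i,j$. Such a basis exists because each of these expressions is a nonzero analytic function on the connected group $SO(d)$. For $H=\sum_i i\,q_iq_i^\top$, the generated algebra contains all the matrices $q_iq_i^\top\Pi_xq_jq_j^\top$, and these span $\mathbb R^{d\times d}$. Hence $\mathcal S_1$ has codimension at least $d+1$.

*Jets with $X\ne0$ and $Y\ne0$.* Put $W_0=Y$ and $W_j=[X,W_{j-1}]$, the Lie bracket. By induction, for $j\ge1$,

$$W_j=\Pi_y\mathsf T[X^j,\cdot]-\Pi_x\mathsf T[X^{j-1},Y,\cdot]+(\text{a polynomial in derivatives of order at most }j),$$

where $\mathsf T$ is the tensor of derivatives of order $j+1$.

The part that is linear in $\mathsf T$ maps onto $\mathbb R^d/\mathbb RX$. To see this, freeze the vectors $X,Y$ and take $\mathsf T$ to be the derivative tensor of one of the following polynomials.

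- For $v$ in the $y$-space, $\langle X,z\rangle^j\langle v,z\rangle$ gives a nonzero multiple of $v$ modulo $X$.
- For $u\perp X$ in the $x$-space, $\langle X,z\rangle^{j-1}\langle Y,z\rangle\langle u,z\rangle$ gives a nonzero multiple of $u$.

For a fixed gradient, the map from the higher derivatives to $(W_1,\ldots,W_{2d})$ modulo $X$ is therefore block triangular with surjective diagonal blocks. It is thus a submersion. The $(d-1)\times2d$ matrices of rank less than $d-1$ have codimension $d+2$. So the set $\mathcal S_2$ of jets for which $X,W_1,\ldots,W_{2d}$ do not span has codimension at least $d+2$.

*Jets with exactly one nonzero field.* Suppose $X\ne0=Y$. The $j$th derivative of $Y$ along the flow of $X$ is $\Pi_y\mathsf T[X^j,\cdot]$ plus lower-order terms. This leading part maps onto the $y$-space. By the same triangular argument, the jets for which the first $2d$ such derivatives all vanish have codimension at least $2d$. Let $\mathcal S_3$ consist of these jets and their analogues with $X$ and $Y$ exchanged.

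For each $z$, the map from $p$ to the jet of $f$ at $z$ is an affine bijection onto $\mathcal J$, and its inverse is smooth in $z$. The polynomials for which some jet of $f$ lies in $\mathcal S=\mathcal S_1\cup\mathcal S_2\cup\mathcal S_3$ thus form a smooth image of $\mathbb R^d\times\mathcal S$. This product is a finite union of manifolds of dimension less than $\dim\mathcal J$, so its image is null.

Fix $p$ outside this null set. Avoiding $\mathcal S_1$ gives (R1), (R2) and the nonsingularity of $\nabla^2_{yy}f$.

For (R3), consider the orbit of a nonstationary point under the flows of $X$ and $Y$. Since $\mathcal S_3$ is avoided, the orbit contains a point where both fields are nonzero. Since $\mathcal S_2$ is avoided, Lemma A.2 shows that this point is interior to the orbit. The flows are homeomorphisms, so the whole orbit is open. The nonstationary set is the complement of a closed discrete set in dimension $d\ge2$, so it is connected. It is therefore a single orbit, which is (R3).

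The perturbation has bounded gradient and Hessian, so both assumptions persist. Theorem 2 and Lemma 1(b) complete the proof. ∎

### Proof of Corollary 4

The continuous map $z\mapsto z-H_\infty^{-1}\nabla f(z)$ is bounded. By Brouwer's theorem it has a fixed point, which is stationary.

The new block has matrix $(I-H^2/4)^{k^2}$, whose norm is at most $e^{-ck^2}$ for every nonsingular $H$. Lemmas B.3 and B.5(b) use only this estimate and the bound on the block's length. The proof of Theorem 2 therefore applies with $\mathcal A$ the set of all stationary points and $\mathcal B=\emptyset$. ∎

### Proof of Theorem 5

(a) By Lemma B.7(b) and (3), the test and exploration iterates stay within $2^ke^{-ck^2}$ of $z^*$. For large $k$ this is at most $r$, so the argument repeats in every later round. The bound tends to zero, and Lemma B.7(a) controls the centering iterates.

(b) Call the point $b$, and suppose a late round starts within $r$ of it. After the event in Lemma B.7(c), $O(\log k)$ successful words from Lemma B.4(a) leave $B(b,r_b)$. The exploration contains them with probability at least $k^{-C}$. So the round visits the complement of $B(b,r_b)$ with conditional probability at least $e^{-3k^3}$. Since $\sum_ne^{-3k_n^3}=\infty$, Lemma A.5(a) shows that $z_t\to b$ has probability zero.

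(c) Let $Z_n'$ be the iterate after the centering phase of round $n$. By (5), a centering pair maps $z$ to a point of norm at most $\lambda_0\|z\|+C$, where $\lambda_0<1$. The test and exploration multiply $1+\|z\|$ by at most $C^T$. The next centering phase has at least $T^2$ pairs, so $\|Z'_{n+1}\|\le\frac12\|Z'_n\|+C$ for large $n$. Hence $\|Z'_n\|$ has a deterministic bound.

Let $\mathcal A$ be the set of calm local minimax points, and choose one $r$ that works for all stationary points. If a test ends with $\Phi\le Ck^{13}$, then by Lemma B.4(b) the exploration ends within $r$ of $\mathcal A$ with probability at least $k^{-C}$. There are two cases.

- If $\operatorname{dist}(Z'_n,\mathcal B)\ge r/2$, then $J=0$ gives such a test.
- Otherwise, $J=E=0$ starts the next round within $r$ of a point of $\mathcal B$. Lemma B.7(c) then gives such a test in that round.

Thus, given the history up to $Z_n'$, round $n+1$ or $n+2$ starts within $r$ of $\mathcal A$ with probability at least $e^{-Ck_n^3}$. These bounds have infinite sum over even $n$. Lemma A.5(a) and part (a) finish the proof. ∎

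### Proof of Corollary 6

Lemma B.1 holds for the new steps. They include the scalar steps, and every neighborhood of a scalar step has positive probability.

Condition (R2) is used only in Lemma B.5, to show that a certain polynomial is nonzero. This is now immediate, since $\Xi\mapsto u^\top(I+\Xi H)v$ is nonconstant for nonzero $u,v$.

Condition (R3) is used only in Lemma B.4(b), to move from a nonstationary point to a point near $\mathcal A$. One new step reaches any point within $\|\nabla f(z)\|/2$ of $z$. Finitely many steps therefore follow any path in the connected nonstationary set. ∎

### Proof of Proposition 7

(a) Let $g=\frac12(x+2\tanh y)^2-\frac12y^2$ and $Q=[-3,3]\times[-11,11]$. Then

$$g_x=x+2\tanh y,\qquad g_y=2g_x\operatorname{sech}^2y-y .$$

The only stationary point is the origin, where $g_{yy}=3$. Also $xg_x>0$ on the sides $|x|=3$, and $yg_y<0$ on the sides $|y|=11$. Let $f_0$ be smooth, equal to $g$ near $Q$, and equal to $\frac12(x-100)^2-\frac12y^2$ for $\|z\|\ge50$.

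Every $f$ close to $f_0$ keeps these boundary signs and has $f_{yy}>0$ at its stationary points in $Q$. It also has a local minimax point near $(100,0)$. For $\alpha\in[0,1]$, the map $x\mapsto x-\alpha f_x/L$ is nondecreasing, so the boundary signs keep it in $[-3,3]$. The same argument applies to $y$. Hence $Q$ is invariant, and it contains no local minimax point.

(b) Take products over one period, and put $\pi_1(a)=\prod_t(1-\alpha_ta)$ and $\pi_2(b)=\prod_t(1+\beta_tb)$. Both are positive on $[-1,1]$. Stability for $H=\operatorname{diag}(\frac12,-\frac12)$ forces $\pi_1(\frac12)<1$ and $\pi_2(-\frac12)<1$. So $\pi_1$ is nonconstant, and $\pi_1(a)\ne1$ for some $a\in(-\frac12,0)$.

If $\pi_1(a)<1$, the origin is stable for $H=\operatorname{diag}(a,-\frac12)$, although it is not local minimax. If $\pi_1(a)>1$, the period matrix has spectral radius greater than $1$ at $\operatorname{diag}(a,0)$. By continuity, the same holds at $\begin{pmatrix}a&\epsilon\\ \epsilon&-\epsilon^3\end{pmatrix}$ for small $\epsilon>0$. There the origin is local minimax, since $S=a+1/\epsilon>0$.

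(c) Let $A$ be the convergence event for $xy/2$, and let $p=\Pr(A)$. On $A$, the closure $\mathcal Y$ of $\{y_t\}$ is countable. By Fubini's theorem, for each $j\ge1$ there is $u_j\in(2^{-j},2^{1-j})$ with $\Pr(A,\ u_j\in\mathcal Y)=0$. Choose an open interval $I_j\ni u_j$ inside this range so short that $\Pr(A,\ \mathcal Y\cap I_j\ne\emptyset)\le p2^{-j-1}$.

Let $\psi_j\ge0$ be smooth and supported in $I_j$, with $\psi_j(u_j)>0$ and $\|\psi_j\|_{C^{j+1}}\le2^{-j-1}$. Put $f=xy/2+\sum_j\psi_j(y)$. This objective satisfies both assumptions. The origin is a nondegenerate stationary point, and it is not local minimax because $f(0,u_j)>0$. With probability at least $p/2$, the run on $xy/2$ converges to the origin and avoids every $I_j$. On that event the run on $f$ is identical. ∎

## Appendix C. Proofs of Lemmas

### Proof of Lemma 1

If $H_{yy}$ is nonsingular, then $(H^{-1})_{xx}=S^{-1}$, so (b) follows from Lemma A.1(a).

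Both sides of (a) require $y^*$ to be a local maximizer, so assume this. Then $H_{yy}\preceq0$. The vectors $v=(u,w)$ with $H_{yx}u+H_{yy}w=0$ are exactly those of the form $H^{-1}(\xi,0)$. Their components $u$ range over the subspace in Lemma A.1(b), and

$$u^\top Su=v^\top Hv=\xi^\top(H^{-1})_{xx}\xi .$$

So $(H^{-1})_{xx}\succeq0$ if and only if the restricted form is positive semidefinite. That form is nondegenerate, so this is equivalent to positive definiteness. Lemma A.1(b) gives (a). ∎

### Proof of Lemma B.1

Each step is the identity plus a $\frac12$-Lipschitz map, which gives (3).

We have $\|\nabla f(z)-H(z-z^*)\|\le C\|z-z^*\|^2$ for all $z$. This follows from Taylor's theorem near $z^*$ and from the Hessian bound elsewhere. The error $\epsilon_j$ after $j$ steps therefore satisfies $\epsilon_{j+1}\le2\epsilon_j+C4^j\|z-z^*\|^2$, which gives (4).

Under Assumption 2, $H_\infty v=\lim_{s\to\infty}\nabla f(sv)/s$, so $\|H_\infty\|\le1$. The recursion $\epsilon_{j+1}\le2\epsilon_j+C$ gives (5). ∎

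### Proof of Lemma B.2

(a) The matrix $DH$ is self-adjoint for $\|\cdot\|_D$. It has the same eigenvalues as $\widetilde H=D^{1/2}HD^{1/2}$. These lie in $[-1,1]$, where $\varphi$ is positive. Put $K=H^{-1}$ and $\kappa=\|K\|$. Then

$$\widetilde H^{-1}=\begin{pmatrix}K_{xx}/\theta&K_{xy}/\sqrt\theta\\K_{yx}/\sqrt\theta&K_{yy}\end{pmatrix},\qquad\|\widetilde H^{-1}\|\le\kappa/\theta .$$

So every eigenvalue has $|\mu|\ge k^{-3}/\kappa$. By (2), the positive eigenvalues satisfy $\varphi(\mu)\le1-k^{-5}/\kappa$.

Suppose $K_{xx}\succeq0$. Then $\widetilde H^{-1}\succeq-(2\kappa/\sqrt\theta)I$, so each negative eigenvalue has $|\mu|\ge k^{-3/2}/(2\kappa)$. For large $k$ this exceeds $16k^{-2}$. Since $\eta\ge\frac14$,

$$\varphi(\mu)\le1+k^{-2}|\mu|-\mu^2/8\le1-\mu^2/16\le1-ck^{-3}.$$

Suppose instead that $K_{xx}$ has an eigenvalue $-s<0$. The least eigenvalue of $\widetilde H^{-1}$ is then at most $-s/\theta$. So $DH$ has an eigenvalue $\mu\in[-\theta/s,-\theta/\kappa]$, and

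$$\varphi(\mu)\ge1+k^{-5}/\kappa-k^{-6}/(4s^2)\ge1+ck^{-5}.\tag{6}$$

(b) Suppose $H$ is admissible. Since $\|v\|\le\|v\|_D\le k^{3/2}\|v\|$, part (a) gives $\|P^{k^7}\|\le k^{3/2}e^{-ck^2}$. The matrix $R$ fixes the $x$-component, and $\|I+\frac12H_{yy}\|\le1$. Hence $\|R^m\|\le1+m$, which proves the upper bound.

Suppose $H_{yy}$ has an eigenvalue $\nu>0$. Then $R$ has the eigenvalue $1+\nu/2$. Since $\|P^{-1}\|\le4$, we get $\|F_k\|\ge(1+\nu/2)^{k^8}4^{-k^7}$, which exceeds $e^{k^2}$ for large $k$.

Finally, suppose $K_{xx}\not\succeq0$. Let $v=(u,w)$ be an eigenvector of $DH$ for the eigenvalue $\mu$ in (6). From $v=\mu KD^{-1}v$ we obtain $\|v\|\le(\kappa/s)(\|u\|+\theta\|v\|)$. Thus $\|u\|\ge c\|v\|$ for large $k$. Since $R$ fixes the $x$-component,

$$\|F_kv\|\ge\varphi(\mu)^{k^7}\|u\|\ge e^{ck^2}\|v\|.\qquad∎$$

### Proof of Lemma B.3

Let $c$ be the constant of Lemma B.2(b), and let $C\ge1$ be the constant of (4). Choose $C_1$ such that

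$$Ce^2\,2^k4^{N_k}e^{ck^2}\le e^{C_1k^8}\qquad(k\ge2).$$

The definition of the levels gives $k_{m+j}\le k_m+k_j$, and $k_j^8=o(j)$. We can therefore choose $C_a$ such that

$$C_1k_{m+j}^8\le C_ak_m^8+j/2\qquad(m,j\ge0).$$

Put $r_j=\|Z_{m+j}-a\|$. We prove by induction that $r_{j+1}\le e^{\Gamma_{m+j}-3}r_j$. Write $k=k_{m+j}$ and $\Gamma=\Gamma_{m+j}$.

The earlier inequalities and $\mathcal G_m$ give $e^\Gamma r_j\le e^{2-j}r_0$. After the exploration, the distance to $a$ is $\rho\le2^ke^\Gamma r_j$. The choices of $C_1$ and $C_a$, together with $r_0\le e^{-C_ak_m^8}$, give $C4^{N_k}\rho\le e^{-ck^2}$. By (4) and Lemma B.2(b),

$$r_{j+1}\le2e^{-ck^2}\rho\le2e^{-ck^2}2^ke^\Gamma r_j\le e^{\Gamma-3}r_j,$$

provided $m_a$ is large. This completes the induction.

By (3), every iterate of the round is within $2^{k+N_k}e^{2-j}r_0\le e^{C_ak_m^8-j/2}r_0$ of $a$. ∎

### Proof of Lemma B.4

(a) Let $H$ be the Hessian at $b$, and let $s=1/\|H^{-1}\|$. Diagonalizing $H$ gives

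$$\|(I+H/2)^\ell v\|^2+\|(I-H/2)^\ell v\|^2\ge(1+s/2)^{2\ell}\|v\|^2 .$$

Fix $\ell$ large. For each $v$, one of the two words that repeat $(-\frac12,\frac12)$ or $(\frac12,-\frac12)$ for $\ell$ steps stretches $v$ by at least $6$. All words in a fixed neighborhood of that word stretch $v$ by at least $5$. These neighborhoods have positive probability, and (4) gives the claim for small $r_b$.

(b) We first obtain the factor $\frac13$, using words of finitely many different lengths.

- *Near $b\in\mathcal B$.* The product $\Phi(z)\|z-b\|$ has a positive limit as $z\to b$, so part (a) applies.
- *Near $a\in\mathcal A$.* The ratio $\Phi(z)/\|z-a\|$ has a positive limit. A word of $j$ centering pairs has matrix $(I-H^2/4)^j$, whose norm is less than $\frac15$ for large $j$. The same bound holds for nearby words, and (4) applies.
- *Near infinity.* Here $\Phi(z)/\|z\|\to1$. We argue in the same way with $H_\infty$ and (5). By (3), the image of a distant point is still distant.

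The remaining points form a compact set of nonstationary points. By (R3), each such $z$ is joined by integral curves to a point where $\Phi<\Phi(z)/4$. Euler's method approximates these curves by a word $w$ with $\Phi(G_w(z))<\Phi(z)/3$. This strict inequality persists for nearby $z$ and $w$. A finite subcover gives a uniform positive probability.

Finally, pad all the words to a common length $\ell$ with steps satisfying $|\alpha|,|\beta|\le\epsilon$. Each such step multiplies $\Phi$ by at most $(1+\epsilon)/(1-\epsilon)$. For small $\epsilon$ the padding costs a factor of at most $\frac32$, and it has positive probability. ∎

### Proof of Lemma B.5

(a) For unit vectors $u,v$, let $g_{u,v}(w)=u^\top M_w(H)v$, where $w$ has length $d$. This is a polynomial of degree at most $d$ in the stepsizes. Up to sign, its coefficients are the numbers $u^\top\Lambda v$, where $\Lambda$ ranges over products of at most $d$ factors from $\{\Pi_xH,\Pi_yH\}$.

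The spans of the vectors $\Lambda v$ increase with the allowed number of factors, and they stabilize by $d-1$ factors. The final span is therefore invariant under $\Pi_xH$ and $\Pi_yH$. It is then invariant under their sum $H$, under $H^{-1}$, and under $\Pi_x$. By (R2) it equals $\mathbb R^d$, so $g_{u,v}\not\equiv0$. By compactness, $\|g_{u,v}\|_{L^2}\ge c$ uniformly in $u,v$. Lemma A.3 gives

$$\Pr(|g_{u,v}(w)|\le e^{-k})\le Ce^{-k/d}.\tag{7}$$

Take $k\ge d$, and let $u$ be a top right singular vector of $F_k$. Then $\|F_k\xi\|\ge e^{ck^2}|u^\top\xi|$ for all $\xi$.

We have $\Pr(\Gamma_n>k)\le2^{-k}$. Condition on a value $\Gamma_n\le k$ and on all but the last $d$ exploration steps. Their matrix maps $v=Z_n-b$ to a vector of norm at least $4^{-k}\|v\|$. By (7), except with probability $Ce^{-k/d}$, the matrix of the whole round maps $v$ to a vector of norm at least $e^{ck^2-3k}\|v\|$.

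By (4), the nonlinear error is at most $C4^{2k+N_k}\|v\|^2$. This is at most $\|v\|$ if $C_b$ is large, and the claim follows.

(b) By (5) and Lemma B.2(b) applied to $H_\infty$,

$$\|Z_{n+1}\|\le e^{-ck^2}4^k\|Z_n\|+C2^{2k+N_k}.$$

This is at most $e^{-k}\|Z_n\|$ when $C_\infty$ and $k$ are large. ∎

### Proof of Lemma B.6

The increments of $U_n$ have conditional second moments at most $Ck_n^{16}$. By the Cauchy–Schwarz inequality, on $\{U_n>C'k_n^8\}$ and for large $n$,

$$\mathbb E[U_{n+1}-U_n\mid\mathcal F_n]\le-2(1-Ce^{-ck_n})+Ck_n^8e^{-ck_n/2}\le-1 .$$

Elsewhere this expectation is at most $Ck_n^8$.

Let $V_n$ count the indices $i<n$ with $U_i\le C'k_i^8$. By Lemma A.5(c), almost surely

$$0\le U_n\le o(n)-n+Ck_n^8V_n .$$

Hence eventually $V_n\ge cn/k_n^8$. The $n$th partial sum in the lemma is at least $V_ne^{-C''k_n^8}$. This tends to infinity because $k_n^8=o(\log n)$. ∎

### Proof of Lemma B.7

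The centering pair has Jacobian $I-H^2/4$ at $z^*$, so it is a contraction on a small ball around $z^*$. This gives (a). It also shows that, for large $k$, the $T^2$ centering pairs end within $2^{-T}\sigma$ of $z^*$. We now analyze the two tests.

*The slingshot test.* Let $v_j$ be the displacement from $z^*$ after $j$ pairs, and put $a=\|v_0\|_D\le2k^{3/2}\sigma$. By (4),

$$\|v_{j+1}-Pv_j\|_D\le Ck^{3/2}\|v_j\|_D^2 .$$

If $(H^{-1})_{xx}\succeq0$, Lemma B.2(a) shows that $\|v_j\|_D$ is nonincreasing for large $k$. All the test iterates are then within $4k^{3/2}\sigma$ of $z^*$.

Otherwise, the top eigenvalue of $P$ is $\lambda\ge1+ck^{-5}$. The coordinate of $v_0$ along a $\|\cdot\|_D$-unit top eigenvector is a linear functional of Euclidean norm at least $1$. With probability at least $\frac12$, its absolute value is at least $c\sigma\ge ck^{-3/2}a$.

As long as $\lambda^ja\le k^{-9}$, induction gives $\|v_j\|_D\le2\lambda^ja$ and

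$$\|v_j-P^jv_0\|_D\le\sum_{i<j}\lambda^{j-1-i}Ck^{3/2}(2\lambda^ia)^2\le Ck^{13/2}(\lambda^ja)^2\le Ck^{-5/2}\lambda^ja .$$

The last such index is $j=O(k^7)\le T$. At that index $\|P^jv_0\|_D\ge ck^{-3/2}\lambda^ja$, which dominates the error. Hence $ck^{-12}\le\|v_j\|\le2k^{-9}$. The test stops at this index with probability $1/(T+1)$. This gives the conclusion of (c) when $(H^{-1})_{xx}\not\succeq0$.

*The ascent test.* Put $\psi(y)=f(x^*,y)-f(z^*)$. Fix $\rho\le\frac14$ such that Lemma A.4 holds on $B(y^*,\rho)$ and no other stationary point lies within $4\rho$ of $z^*$. Let $\xi$ be the added vector, and define

$$\bar y_0=y^*+\xi,\qquad\bar y_{j+1}=\bar y_j+\tfrac12\nabla\psi(\bar y_j).$$

By (3), the actual iterates stay within $\sigma$ of $(x^*,\bar y_j)$ for $j\le T$. The Hessian bound gives

$$\psi(\bar y_{j+1})\ge\psi(\bar y_j)+\tfrac38\|\nabla\psi(\bar y_j)\|^2 .\tag{8}$$

Suppose $y^*$ is a local maximizer, and shrink $\rho$ so that $\psi\le0$ on $B(y^*,2\rho)$. We follow the argument of Absil et al. (2005). While $\bar y_j\in B(y^*,\rho)$, inequality (8), Lemma A.4 and the concavity of $s\mapsto s^\vartheta$ give

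$$|\psi(\bar y_j)|^\vartheta-|\psi(\bar y_{j+1})|^\vartheta\ge c\|\bar y_{j+1}-\bar y_j\| .$$

The total movement is thus at most $C|\psi(\bar y_0)|^\vartheta\le C\sigma^{2\vartheta}$, so the sequence never leaves the ball. Together with the slingshot estimate and Lemma 1(a), this proves (b).

Suppose $y^*$ is not a local maximizer. Start at a point within $\sigma/4$ of $y^*$ where $\psi>0$, and follow the unit-speed gradient curve for time $\sigma/4$. By Lemma A.4, $\psi^\vartheta$ increases at rate at least $c$. We reach a point within $\sigma/2$ of $y^*$ where $\psi\ge2\epsilon$, with $2\epsilon=(c\sigma)^{1/\vartheta}$.

Since $\psi$ is $1$-Lipschitz near $y^*$, we have $\psi\ge\epsilon$ on the ball of radius $\epsilon$ around this point. The point $\bar y_0$ lands in that ball with probability $(\epsilon/\sigma)^{d_2}=e^{-O(k^2)}$.

By (8) and Lemma A.4, each subsequent step inside $B(y^*,\rho)$ raises $\psi$ by at least $c\epsilon^2$. So the sequence exits this ball within $O(\epsilon^{-2})\le T$ steps. At the exit time its distance from $y^*$ lies in $(\rho,2\rho]$, and $J$ equals this time with probability $1/(T+1)$. Including the coin toss, the total probability is at least $e^{-2k^3}$ for large $k$. This gives the conclusion of (c) in this case.

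By Lemma 1(a), a nondegenerate stationary point that is not calm local minimax either fails local maximality in $y$ or has $(H^{-1})_{xx}\not\succeq0$. Both cases have been treated, which proves (c). ∎
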